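\documentclass[nofootinbib,eqsecnum,prd]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mev}{\,{\rm MeV}}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\pb}{\,{\rm pb}}
\newcommand{\fbi}{\,{\rm fb}^{-1}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{A direct measurement of the Higgs boson total width at a muon collider\\
with an unknown beam energy distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Projections for the Higgs width from an energy scan at a muon collider take the beam energy distribution as known. We remove this assumption and reduce the projected error. With dispersion at the interaction point, the vertex of each event measures its collision energy. We show that the vertices of continuum events then supply an exact template for the signal, for any beam energy distribution and a Gaussian transverse profile of measured size. For a beam energy resolution $R=0.01\%\ (0.003\%)$ and $4.2\fbi$, with initial-state radiation and backgrounds included, the statistical error is $\pm0.11\mev\ (\pm0.085\mev)$. The published error with the same inputs is $\pm0.39\mev\ (\pm0.14\mev)$. Dispersion costs luminosity, and at equal running time our error is $\pm0.25\mev\ (\pm0.12\mev)$. For $R=0.01\%$ this is below the Cram\'er--Rao limit of every conventional scan, even one with a perfectly known beam.
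\end{abstract}
\maketitle

\section{Introduction}

Since the discovery of the Higgs boson \cite{LHC}, its measured rates have agreed with the Standard Model (SM). Rates fix only products of partial widths divided by the total width $\Gamma_h$, so an absolute scale for the couplings needs a further measurement. Off-shell production gives one under assumptions on the couplings \cite{offshell}, and an $e^+e^-$ Higgs factory would infer $\Gamma_h$ from a combination of rates. A muon collider can resolve the resonance itself in $\mu^+\mu^-\to h$ \cite{Barger}.

Han and Liu \cite{HanLiu} projected $\delta\Gamma_h=0.35\ (0.15)\mev$ from a scan with $0.5\ (1)\fbi$ and a beam energy resolution $R=0.01\%\ (0.003\%)$. That estimate omitted initial-state radiation (ISR), which roughly halves the signal \cite{JK,GHL}. With ISR, Greco, Han and Liu \cite{GHL} obtained $0.39\ (0.14)\mev$ for $4.2\fbi$. A later study with more channels and an optimized scan range found about $2\%$ for $20\fbi$ and $R=0.003\%$ \cite{dBGL}. We use Ref.~\cite{GHL} as the benchmark, because it scales to the smaller value of $1.6\%$.

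These projections fold the resonance with a known Gaussian. Casalbuoni {\it et al.}\ \cite{Cas} showed that a $1\%$ error on the energy spread shifts $\Gamma_h$ by $2\%$--$4\%$ when the spread equals the width, even if the shape is exactly Gaussian. Spin precession measures the spread \cite{RT}, but the fit needs the whole luminosity-weighted distribution.

In this paper we use the event vertex as a second measurement of the collision energy. The correlation between energy and position is not our idea. It underlies monochromatization \cite{mono}, enters the FCC-ee energy calibration \cite{EPOL}, and has been discussed as an energy tag for $e^+e^-\to h$ under the name chromatization. The use of two noisy measurements to identify a distribution goes back to Kotlarski \cite{Kot}. Our results are an exact template that needs no model of the beam energy distribution, a width estimator with a closed-form error, and a comparison with all untagged scans. All numbers are evaluations of the formulas below. No simulation is used.

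\section{Resonant Profile with a Vertex Tag}

Let $E$ be the nominal c.m.\ energy, $\hat E=E+u$ the energy of a collision before radiation, and $\gamma=\Gamma_h/2$. The Breit--Wigner shape has Fourier transform proportional to $e^{-\gamma|t|}$. The exponentiated spectrum $\omega^{\beta-1}$ of the radiated energy \cite{GPS} has transform proportional to $(-it)^{-\beta}$. The cross section in a channel $c$ is therefore
\begin{equation}
\sigma_c(\hat E)=\sigma_c^0\,[S(\hat E)+\epsilon_c],\qquad
S(\hat E)=\frac{\gamma^{1-\beta}}{\Gamma(1-\beta)}\int_0^\infty\! dt\; t^{-\beta}e^{-\gamma t}\cos[(\hat E-m_h)t-\vartheta],
\label{eq:S}
\end{equation}
where
\begin{equation}
\beta=\frac{2\alpha}{\pi}\Big(\ln\frac{m_h^2}{m_\mu^2}-1\Big)=0.0611,\qquad \vartheta=\frac{\pi\beta}{2}.
\end{equation}
The term $\sigma_c^0\epsilon_c$ is a flat background, taken as known as in Refs.~\cite{HanLiu,GHL}. The integral equals $S=\sin^{1-\beta}\!\phi\,\sin[(1-\beta)\phi]$, with $\cot\phi=(m_h-\hat E)/\gamma$ and $0<\phi<\pi$. In particular $0<S\le1$.

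A conventional scan measures the convolution of $S$ with the distribution $f(u)$. Up to normalization, this is unchanged if we lower $\gamma$ and convolve $f$ with a Lorentzian whose half-width makes up the difference. The scan alone thus cannot separate $\Gamma_h$ from $f$.

Now let the optics have horizontal dispersion $D$ at the interaction point. In a single magnetic ring, $D$ is the same for both beams. A muon with relative energy offset $\delta$ has the horizontal distribution $N_{\sigma_x}(x-D\delta)$, where $N_\sigma$ is a centered Gaussian of standard deviation $\sigma$. We take the betatron size $\sigma_x$ to be equal for the two beams. The collision density for offsets $\delta_1,\delta_2$ factorizes,
\begin{equation}
N_{\sigma_x}(x-D\delta_1)\,N_{\sigma_x}(x-D\delta_2)
=N_{\sqrt2\sigma_x}\big(D(\delta_1-\delta_2)\big)\;
N_{\sigma_x/\sqrt2}\Big(x-D\,\frac{\delta_1+\delta_2}{2}\Big).
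\label{eq:fact}
\end{equation}
Since $u=E(\delta_1+\delta_2)/2$, the vertex position defines a tag
\begin{equation}
y\equiv \frac{E\,x}{D}=u+n,\qquad n\sim N_\tau,\qquad \tau=\frac{E\,\sigma_x}{\sqrt2\,D},
\label{eq:tag}
\end{equation}
with $n$ independent of $u$. This holds for any distributions of $\delta_1$ and $\delta_2$. The first factor in Eq.~(\ref{eq:fact}) is absorbed into the luminosity-weighted $f$, which we assume to be the same at all scan settings. A Gaussian vertex resolution adds to $\tau$ in quadrature.

The same factor reduces the luminosity. For Gaussian beams, $f=N_\Delta$ with $\Delta=RE/\sqrt2$, and averaging over $\delta_1-\delta_2$ gives
\begin{equation}
L=L_0/\lambda,\qquad \lambda=\sqrt{1+\Delta^2/\tau^2}.
\label{eq:cost}
\end{equation}
Here $L_0$ is the luminosity that the same beams would deliver in the same time with $D=0$.

The tag lifts the degeneracy. Weight each signal event by the inverse of the luminosity density at its setting $E$. Because $\int dE\,f(\hat E-E)=1$, the weighted distribution of $E+y=\hat E+n$ is $S*N_\tau$ for every $f$. The modulus of its Fourier transform is proportional to $t^{-\beta}e^{-\gamma t-\tau^2t^2/2}$ for $t>0$, which determines $\gamma$ and $\tau$ separately.

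This weighting is statistically wasteful, so we use a different construction in the fit. Measure energies from the center of the scan, and spread the luminosity over settings with density $N_{\Delta_s}(E)$. For a chosen constant $\rho$, assign to each event the energy
\begin{equation}
v=E+\rho\,y .
\end{equation}
Let $\av{\cdots}$ denote the average over all collisions. For any weight $\psi$, the expected value of $\sum_i\psi(v_i)$ over the events in channel $c$ is $L\av{\sigma_c(\hat E)\psi(v)}$. This appears to require $f$, since $\hat E$ is not observed. However, if
\begin{equation}
(2\rho-1)\Delta_s^2\ge\rho^2\tau^2,
\label{eq:cond}
\end{equation}
then for every $f$ and every bounded function $F$,
\begin{equation}
\av{F(\hat E,v)}=\av{k_F(y)},\qquad
k_F(y)={\rm E}_\zeta\,F(y+\zeta_1,\ \rho y+\zeta_2),
\label{eq:template}
\end{equation}
where $(\zeta_1,\zeta_2)$ is an independent centered Gaussian vector with covariance
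\begin{equation}
C=\begin{pmatrix}\Delta_s^2-\tau^2&\Delta_s^2-\rho\tau^2\\ \Delta_s^2-\rho\tau^2&\Delta_s^2\end{pmatrix}.
\end{equation}
To prove this, note that $C_{22}>0$ and $\det C=\tau^2[(2\rho-1)\Delta_s^2-\rho^2\tau^2]\ge0$, so $C$ is a covariance matrix. At fixed $u$, the two pairs
\[
(\hat E,v)=(u+E,\ \rho u+E+\rho n),\qquad
(y+\zeta_1,\ \rho y+\zeta_2)=(u+n+\zeta_1,\ \rho u+\rho n+\zeta_2)
\]
are Gaussian with mean $(u,\rho u)$. Both have variances $\Delta_s^2$ and $\Delta_s^2+\rho^2\tau^2$, and covariance $\Delta_s^2$. They thus have the same distribution at each $u$. Averaging over $f$ gives Eq.~(\ref{eq:template}).

Continuum events have a flat cross section, so their vertices sample the distribution of $y$. Averaging the known function $k_F$ over them, with $F=\sigma_c\psi$, gives an unbiased prediction for any trial values of $m_h$, $\Gamma_h$ and $\sigma_c^0$. No parametrization of $f$ enters. The one beam parameter in $k_F$ is $\tau$, which we take from the width of the vertex distribution in a short run with $D=0$.

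\section{Width Determination for the SM Higgs Boson}

We adopt the inputs of Ref.~\cite{GHL}: $m_h=125\gev$, $\Gamma_h=4.07\mev$, and the channels $WW^*$ and $b\bar b$. A prescan is assumed to have located the peak. We set
\begin{equation}
\sigma^0_{WW}=7.7\pb,\quad \epsilon_{WW}=0.051/7.7,\qquad
\sigma^0_{bb}=0.84\times20\pb,\quad \epsilon_{bb}=1 .
\end{equation}
The factor $0.84$ is the $b$-tagging efficiency of Ref.~\cite{HanLiu}, applied to signal and background. Before this factor, Eq.~(\ref{eq:S}) gives untagged peak rates of $2.05\ (4.6)\pb$ for $WW^*$ and $5.3\ (11.9)\pb$ for $b\bar b$ at $R=0.01\%\ (0.003\%)$. The values in Ref.~\cite{GHL} are $2.1\ (4.6)\pb$ and $5.6\ (12)\pb$.

The fit does not assume a Gaussian $f$, but we evaluate its error for one, so as to compare with earlier work. The two running scenarios are
\begin{align}
{\rm Case\ A:}\quad&R=0.01\%,&&\lambda=5,&&\tau=1.80\mev,&&\Delta_s=2.80\mev,\\
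{\rm Case\ B:}\quad&R=0.003\%,&&\lambda=2,&&\tau=1.53\mev,&&\Delta_s=4.42\mev.
\end{align}
We choose $\rho=1-\lambda^{-2}$, and Eq.~(\ref{eq:cond}) holds in both cases. With this choice, $\hat E-v=(1-\rho)u-\rho n$ is uncorrelated with $E$ and $y$, and hence independent of $v$. The variances of $\hat E-v$ and of $v$ are
\begin{equation}
w^2=\Delta^2/\lambda^2,\qquad q_0^2=\Delta_s^2+\rho\Delta^2 .
\end{equation}
The resonance is thus seen with resolution $w$ in place of $\Delta$.

From now on we use units with $\gamma=1$. Our weights are built from powers of $g(v)=e^{-v^2/2a^2}$, with $a^2=6$ in case A and $a^2=4$ in case B. Define
\begin{equation}
q_k^{-2}=q_0^{-2}+k/a^2,\qquad r_k^2=q_k^2+w^2,\qquad b_k=\av{g^k}=q_k/q_0 ,
\end{equation}
and
\begin{equation}
J_n(r)=\int_0^\infty\! dt\,t^{n-\beta}e^{-t-r^2t^2/2}
=\frac12\sum_{p=0}^\infty\frac{(-1)^p}{p!}\,
\Gamma\Big(\frac{n+p+1-\beta}{2}\Big)\Big(\frac{\sqrt2}{r}\Big)^{n+p+1-\beta}.
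\label{eq:J}
\end{equation}
Let $j_k=J_1(r_k)/J_0(r_k)$ and $d_k=1-\beta-j_k$. Integration by parts gives $J_2(r_k)/J_0(r_k)=d_k/r_k^2$. Gaussian integration of Eq.~(\ref{eq:S}) then yields
\begin{align}
\av{Sg^k}&\equiv M_k=b_k\,\frac{\cos\vartheta}{\Gamma(1-\beta)}\,J_0(r_k),\nonumber\\
\av{Svg^k}&=M_k\bar v_k,\qquad \bar v_k=q_k^2j_k\tan\vartheta,\label{eq:mom}\\
\av{Sv^2g^k}&=M_kq_k^2\,(1-q_k^2d_k/r_k^2).\nonumber
\end{align}
The required values are in Table~\ref{tab:mom}.

\begin{table}[tb]
\begin{tabular}{|c|c|c|c|c||c|c|c|c|}
\hline
&\multicolumn{4}{c||}{Case A, $w^2=0.75461$}&\multicolumn{4}{c|}{Case B, $w^2=0.42448$}\\ \cline{2-9}
$k$&$q_k^2$&$b_k$&$M_k$&$j_k$&$q_k^2$&$b_k$&$M_k$&$j_k$\\ \hline
0&20&1&0.25687&0.15158&6&1&0.39654&0.25213\\
1&60/13&0.48038&0.20242&0.27138&12/5&0.63246&0.32625&0.34904\\
2&60/23&0.36116&0.17678&0.32663&3/2&0.50000&0.28740&0.40140\\
3&20/11&0.30151&0.15983&0.36140&12/11&0.42640&0.26082&0.43591\\
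4&60/43&0.26414&0.14731&--&6/7&0.37796&0.24089&--\\ \hline
\end{tabular}
\caption{Moments from Eqs.~(\ref{eq:J}) and (\ref{eq:mom}), in units $\Gamma_h/2=1$.}
\label{tab:mom}
\end{table}

The free parameters are $\gamma$, $m_h$ and one normalization $A_c=\sigma_c^0\gamma^{1-\beta}$ per channel. The signal is proportional to $A_c\,{\rm Re}\int dt\,t^{-\beta}e^{-i\vartheta+i\hat Et-(\gamma+im_h)t}$. Its moments therefore depend on small shifts of the parameters through
\begin{equation}
\xi=\delta\gamma+\delta m_h\tan\vartheta,\qquad \nu=\delta m_h-\delta\gamma\tan\vartheta .
\end{equation}
With the weights held fixed, differentiation gives
\begin{equation}
\frac{\delta[\sigma_c^0\av{Sg^k}]}{\sigma_c^0M_k}=\frac{\delta A_c}{A_c}-j_k\xi,\qquad
\frac{\delta[\sigma_c^0\av{S(v-\bar v_1)g}]}{\sigma_c^0}=G\,(\nu+\kappa\xi).
\end{equation}
Here $G=M_1q_1^2d_1/r_1^2$ and $\kappa=\tan\vartheta\,J_1^2/(J_0J_2)$, evaluated at $r_1$. The Cauchy--Schwarz inequality gives $\kappa\le\tan\vartheta$.

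We use the weights
\begin{equation}
\psi_c=\frac{g^k/M_k-g^l/M_l}{j_l-j_k},\qquad \psi'=\frac{(v-\bar v_1)\,g}{G},
\end{equation}
with $(k,l)=(0,2)$ for $WW^*$ and $(1,2)$ for $b\bar b$. The weight $\psi'$ is applied to $WW^*$ only. For each weight, form $\sum_i\psi(v_i)/(L\sigma_c^0)$ and subtract its prediction from Eq.~(\ref{eq:template}). The normalizations drop out at first order. The result estimates $\xi$ for $\psi_c$, and $\nu'=\nu+\kappa\xi$ for $\psi'$.

By Poisson statistics, the variances are $V_c/(L\sigma_c^0)$ and $V'/(L\sigma^0_{WW})$, where $V=\av{(S+\epsilon_c)\psi^2}$. With $U_k=M_k+\epsilon_cb_k$,
\begin{align}
V_c&=\frac1{(j_l-j_k)^2}\left[\frac{U_{2k}}{M_k^2}-\frac{2U_{k+l}}{M_kM_l}+\frac{U_{2l}}{M_l^2}\right],\\
V'&=\frac{M_2\,[q_2^2(1-q_2^2d_2/r_2^2)-2\bar v_1\bar v_2+\bar v_1^2]+\epsilon_{WW}b_2(q_2^2+\bar v_1^2)}{G^2}.
\end{align}
The covariance of the two $WW^*$ estimates is $V_\times/(L\sigma^0_{WW})$, with
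\begin{equation}
V_\times=\frac{(\bar v_1-\bar v_3)M_3/M_2-\epsilon_{WW}\bar v_1(b_1/M_0-b_3/M_2)}{G\,(j_2-j_0)} .
\end{equation}
These quantities are listed in Table~\ref{tab:var}. We average the two estimates of $\xi$ with inverse-variance weights and solve for the width,
\begin{equation}
\delta\gamma=\cos^2\!\vartheta\,\big[(1+\kappa\tan\vartheta)\,\xi-\nu'\tan\vartheta\big].
\end{equation}
The coefficient of $\xi$ is at most one, and $V_\times>0$. Hence ${\rm Var}\,\gamma\le{\rm Var}\,\xi+\tan^2\!\vartheta\,{\rm Var}\,\nu'$.

The finite continuum sample adds an independent error. Write the final estimator as $L^{-1}\sum_c\sum_i\Psi_c(v_i)$, whose Poisson variance is $\av{\sum_c\sigma_c\Psi_c^2}/L$. Its template is the mean of $k_F(y)$ over $L\sigma_{\rm cal}$ continuum events, with $F=\sum_c\sigma_c\Psi_c$. Gebelein's inequality \cite{Geb} states that ${\rm Var}\,{\rm E}[F(Z)|y]\le\chi\,{\rm Var}\,F(Z)$ if $y$ and the vector $Z$ are jointly Gaussian with squared multiple correlation $\chi$.

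Take $Z=(y+\zeta_1,\rho y+\zeta_2)$. The combinations $Z_2$ and $Z_1-Z_2$ are independent, with variances $q_0^2$ and $w^2$. Their covariances with $y$ are $\Delta^2$ and $\tau^2$, so
\begin{equation}
\chi=\frac{\Delta^4/q_0^2+\tau^4/w^2}{\Delta^2+\tau^2}=\frac{\rho\Delta^2}{q_0^2}+\frac{1-\rho}{\rho}.
\end{equation}
Since $S\le1$, the Cauchy--Schwarz inequality gives $F^2\le\sigma_{\max}\sum_c\sigma_c\Psi_c^2$, where $\sigma_{\max}=\sum_c\sigma_c^0(1+\epsilon_c)=41.4\pb$. The template thus increases the variance by at most the fraction $\chi\sigma_{\max}/\sigma_{\rm cal}$. For large event numbers we obtain
\begin{equation}
\left(\frac{\delta\Gamma_h}{\Gamma_h}\right)^2\le
\frac1L\left(1+\chi\,\frac{\sigma_{\max}}{\sigma_{\rm cal}}\right)
\left[\Big(\sum_c\frac{\sigma_c^0}{V_c}\Big)^{-1}+\tan^2\!\vartheta\,\frac{V'}{\sigma^0_{WW}}\right].
\label{eq:main}
\end{equation}

We take $\sigma_{\rm cal}=200\pb$ of hadronic continuum events outside the signal samples, with the same vertex resolution as the signal. This includes radiative return to the $Z$, which gives about $100\pb$ in $b\bar b$ alone according to Ref.~\cite{GHL}. The resulting accuracies are in Table~\ref{tab:res}. At equal luminosity, the error is smaller than that of Ref.~\cite{GHL} by a factor of $3.4$ in case A and $1.7$ in case B. At equal running time, the factors are $1.5$ and $1.2$.

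\begin{table}[tb]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Case&$V_{WW}$&$V_{bb}$&$V'$&$V_\times$&$\chi$&$L(\delta\Gamma_h/\Gamma_h)^2$ (pb$^{-1}$)\\ \hline
A&28.4&167&18.4&2.5&0.947&3.25\\
B&18.4&84.4&9.5&1.3&0.546&1.81\\ \hline
\end{tabular}
\caption{The terms in Eq.~(\ref{eq:main}) and the resulting upper bound.}
\label{tab:var}
\end{table}

\begin{table}[tb]
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{$\delta\Gamma_h$ (MeV), $4.2\fbi$}&\multicolumn{2}{c|}{$\delta\Gamma_h/\Gamma_h$, $20\fbi$}\\ \cline{2-5}
&Case A&Case B&Case A&Case B\\ \hline
Untagged, $f$ known \cite{GHL}&0.39&0.14&4.4\%&1.6\%\\
Tagged, $f$ unknown, equal luminosity&0.11&0.085&1.3\%&0.95\%\\
Tagged, $f$ unknown, equal running time&{\bf 0.25}&{\bf 0.12}&{\bf 2.8\%}&{\bf 1.3\%}\\ \hline
\end{tabular}
\caption{One-standard-deviation statistical accuracies. The quoted luminosity is $L$ in the second row and $L_0=\lambda L$ in the third. The $20\fbi$ entries in the first row are scaled from Ref.~\cite{GHL}.}
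\label{tab:res}
\end{table}

\section{Width Determination with a Broader Beam}

One may ask whether a better choice of scan points would give the same gain without a tag. For a beam broader than the resonance, it would not. We grant the untagged experiment the full luminosity $L_0$, an exactly known Gaussian beam and the exact mass.

Let $\bar S=S*N_\Delta$, and let $Y$ be minus its derivative with respect to $\gamma$ at fixed $A_c$:
\begin{equation}
\{\bar S,\,Y\}=\frac1{\Gamma(1-\beta)}\int_0^\infty\! dt\,\{1,\,t\}\;t^{-\beta}e^{-t-\Delta^2t^2/2}\cos[(E-m_h)t-\vartheta].
\label{eq:untag}
\end{equation}
Consider the direction $\delta A_c/A_c=\eta\,\delta\gamma$ in parameter space, for any constant $\eta$. Along it, the Fisher information per unit luminosity at the setting $E$ is
\begin{equation}
I(E)=\sum_c\sigma_c^0\,\frac{(Y-\eta\bar S)^2}{\bar S+\epsilon_c}.
\end{equation}
Information adds over settings. By the Cram\'er--Rao inequality, any unbiased width estimate from any allocation of the luminosity therefore obeys
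\begin{equation}
\left(\frac{\delta\Gamma_h}{\Gamma_h}\right)^2\ge\frac1{L_0\,\max_EI(E)}.
\label{eq:CR}
\end{equation}

For case A we choose $\eta=0.04$ and evaluate Eq.~(\ref{eq:untag}) numerically. It is the integral in Eq.~(\ref{eq:J}) with $e^{-t}$ replaced by $e^{-[1-i(E-m_h)]t}$, and Table~\ref{tab:CR} gives representative values. The function $I(E)$ has three maxima, near $(E-m_h)/\Delta=-2.7$, $0$ and $2.6$, and it falls off in both tails. All three are below $0.042\pb$. For $L_0=4.2\fbi$ this gives
\begin{equation}
\delta\Gamma_h>0.30\mev\qquad\mbox{for every untagged scan in case A.}
\end{equation}
The tagged scan reaches $0.25\mev$ in the same running time without knowing $f$.

\begin{table}[tb]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$(E-m_h)/\Delta$&$-4$&$-3$&$-2.7$&$-2$&$-1$&$-0.5$&0&0.5&1&2&2.5&4\\ \hline
$10^3\bar S$&4.8&12.7&19.1&52.8&169&234&267&250&196&80.1&48.5&18.7\\
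$10^3Y$&$-4.6$&$-8.8$&$-10.4$&$-11.0$&12.6&31.9&42.2&36.0&18.6&$-7.5$&$-9.4$&$-4.4$\\
$I$ (fb)&16&36&39&25&2&23&41&29&6&12&20&8\\ \hline
\end{tabular}
\caption{The untagged line shape and the information $I(E)$ for case A, with $\eta=0.04$.}
\label{tab:CR}
\end{table}

The advantage grows as a power of the spread for $\Gamma_h\ll\Delta\ll m_h$. For the untagged scan, set $\eta=0$, use $\bar S+\epsilon_c\ge\epsilon_c$, and bound the cosine and $e^{-t}$ in Eq.~(\ref{eq:untag}) by one. Equation~(\ref{eq:CR}) becomes
\begin{equation}
\frac{\delta\Gamma_h}{\Gamma_h}\ge\frac{2\,\Gamma(1-\beta)}{\Gamma(1-\beta/2)}
\Big(\frac{\Delta}{\sqrt2}\Big)^{2-\beta}\Big(L_0\sum_c\frac{\sigma_c^0}{\epsilon_c}\Big)^{-1/2}.
\end{equation}

For the tagged scan, hold $a$, $w$ and $\Delta_s>w$ fixed and use $(k,l)=(1,2)$ in both channels. As $\Delta$ grows, $\rho\to1$ and $\tau\to w$, so Eq.~(\ref{eq:cond}) holds. For $k\ge1$, $q_k\to a/\sqrt k$, and $b_k$, $M_k$ and $G$ scale as $1/\Delta$. The difference $j_2-j_1$ has a positive limit because $J_1/J_0$ decreases strictly with $r$. Hence $V_c$ and $V'$ grow linearly in $\Delta$, while $\chi\le1$. With $L=L_0w/\Delta$ we find
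\begin{equation}
\frac{\delta\Gamma_h}{\Gamma_h}=O\Big(\frac{\Delta}{\sqrt{L_0}}\Big).
\end{equation}
At fixed running time, the tagged error thus grows at most as $\Delta$, and the error of every untagged scan grows at least as $\Delta^{1.94}$.

\section{Discussions and Conclusions}

The method replaces the unknown function $f$ by two numbers that the detector measures. One is $\tau$. The other is $D$, which follows from the shift of the mean vertex under a known energy offset \cite{EPOL}.

To find their effect, suppose that $\hat E$ at fixed $v$ really has mean $(1+\mu)v$ and variance $w^2+2h$. Then $\delta\ln M_k=-(d_k/r_k^2)(\mu q_k^2+h)$. Up to terms of order $\tan^2\vartheta$, the relative bias of the width is
\begin{equation}
-\mu+K\,(h-\mu w^2).
\end{equation}
Here $K=0.88\ (1.22)$ in case A (B) is the weighted channel average of $(d_l/r_l^2-d_k/r_k^2)/(j_l-j_k)$. An error $\delta\tau$ at fixed observed spread of $y$ gives $\mu=-2w^2\delta\tau/(q_0^2\tau)$ and $h=(2\rho-1)\tau\,\delta\tau$. A relative error $\varepsilon$ in the scale of $y$ gives $\mu=-\varepsilon\rho\Delta^2/q_0^2$ and $h=-\varepsilon w^2$. A $1\%$ error on $\tau$ therefore shifts $\Gamma_h$ by $0.76\%\ (0.56\%)$, and a $1\%$ error on $D$ shifts it by $0.84\%\ (0.19\%)$. These systematic errors are not included in Table~\ref{tab:res}.

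The scheme needs $D=\sigma_x\sqrt{\lambda^2-1}/R$. This is about $4$~m in both cases for $\sigma_x=75~\mu$m, a size typical of Higgs factory designs \cite{Neuffer}. We have not designed a lattice with this dispersion. The template also relies on equal Gaussian betatron profiles, which can be checked against the vertex distribution at $D=0$. Our numbers assume a constant $\sigma_x$ over the luminous region. For long bunches, the analysis must be applied in slices of the longitudinal vertex position. Like the benchmark studies, we identify $\hat E$ with the sum of the beam energies. Any smearing that the vertex does not record, such as that from the angles of the colliding muons, must be folded into $S$ separately.

The two cases gain in different ways. In case A, the tag gives a precision that no choice of scan points can match. In case B, part of the gain at equal running time comes from a narrower scan window than that of Ref.~\cite{GHL}. We do not claim to beat an optimally allocated untagged scan there if its beam is known exactly. The main advance in case B is that the published precision is exceeded without that knowledge.

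In conclusion, dispersion at the interaction point allows a direct measurement of the Higgs width with no model of the beam energy distribution. For $R=0.003\%$, the projected statistical error is $0.95\%$ with $20\fbi$ delivered, and $1.3\%$ in the running time that a conventional scan needs to collect $20\fbi$.

\end{document}
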